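\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Retail Agglomeration with Many Zones:\\ Exact Potential Maximizers in a Circular City}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the stochastically stable states of the Harris--Wilson retail model in a circular city, allowing every spatial distribution of retailers to compete. For all values of the structural parameters, the potential obeys a sharp upper bound. Whenever the number of zones is a multiple of twice the optimal period, the bound is attained by equally spaced clusters of at most two alternating sizes. For any other number of zones, all but a bounded number of gaps between clusters have an optimal length. If the elasticity of attractiveness is at most $4/3$, optimal patterns have equal sizes, and their spacing widens monotonically as travel becomes cheaper or the elasticity rises. For every elasticity of at least $2$, unequal sizes are selected at some travel costs. We also show that restricting attention to invariant equilibria can miss the global maximizer on the $8\times8$ square lattice.
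\end{abstract}

\noindent\textbf{Keywords:} retail agglomeration; potential game; stochastic stability; circular economy.

\noindent\textbf{JEL Classification:} C62, C73, R12

\section{Introduction}

Shops gain from locating together because large centers draw consumers, and they gain from locating apart because consumers dislike travel. The model of Harris and Wilson (1978), henceforth HW, describes the balance between these forces. When attractiveness grows more than proportionally with size, the model has many locally stable equilibria. Local stability alone therefore says little about the number, sizes, or spacing of retail clusters.

Osawa, Akamatsu, and Kogure (2020), henceforth OAK, observed that the HW model is a potential game. They proposed to select the global maximizers of the potential, which are the stochastically stable states. Their Proposition~3 solves this problem for two symmetric zones. For many zones, they compare potential values numerically over a list of \emph{invariant} equilibria, which are symmetric patterns with clusters of one size. They find that clusters become fewer as travel costs fall or agglomeration effects strengthen, and they leave open whether a pattern outside the list can do better. The difficulty is that the potential is not concave and the number of possible supports grows exponentially with the number of zones.

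This paper studies the unrestricted problem in a circular city. For all parameter values, we reduce it to the choice of one integer, the spacing between clusters, and one real number, their relative size (Proposition~\ref{p:main}). The reduction is exact when the number of zones is a multiple of twice the period of the resulting pattern. For other numbers of zones, it determines all but a bounded number of the gaps (Proposition~\ref{p:any}).

We then examine the selected patterns. For moderate agglomeration effects, we prove that clusters have equal sizes, establish both comparative statics, and obtain a many-zone counterpart of OAK's dispersion threshold (Proposition~\ref{p:weak}). For strong effects, large and small centers can alternate, so that no invariant equilibrium is selected (Proposition~\ref{p:strong}). We do not solve the two-dimensional problem, but we show that the restriction to invariant equilibria can fail there too (Proposition~\ref{p:2d}).

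\section{Related literature}

Rijk and Vorst (1983) analyzed the equilibria of the HW model, with detailed results for two zones. Osawa, Akamatsu, and Takayama (2017) studied local stability in the circular city and found a cascade in which the spacing repeatedly doubles. Ikeda, Onda, and Takayama (2018) listed the invariant patterns of circular economies. Osawa and Akamatsu (2020) applied potential maximization over symmetric candidates to a model of business districts. More recently, Hellervik (2026) studied the number of centers numerically in a related model on rings and tori. To our knowledge, OAK's two-zone theorem is the only previous exact determination of the global maximizers of the HW potential under increasing returns.

Our proof cuts a configuration into pieces and reflects each piece. This idea comes from the study of periodic ground states; see Fr\"ohlich, Israel, Lieb, and Simon (1978), M\"uller (1993), and Giuliani, Lebowitz, and Lieb (2009). Their results do not cover the HW potential. Moreover, reflection at a cluster can produce a negative mass of retailers in our setting. The main new step, Lemma~\ref{l:key}, excludes such clusters.

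\section{The model}

There are $K\ge2$ zones on a circle, with distances $\ell_{ij}=\min\{|i-j|,K-|i-j|\}$. Demand and operating cost are the same in every zone, and we choose units in which both equal one. Let $x_i\ge0$ be the mass of retailers in zone $i$. A zone with $x_i>0$ is a \emph{cluster} of \emph{size} $x_i$. The number of steps from one cluster to the next is a \emph{gap}.

Let $\alpha>1$ be the elasticity of attractiveness, let $\beta>0$ be the rate of distance decay, and put $\phi=e^{-\beta}$. Consumers in zone $j$ spend the share $P_{ji}=x_i^\alpha\phi^{\ell_{ij}}/U_j$ of their budget in zone $i$, where
\[
U_j=\sum_i x_i^\alpha\phi^{\ell_{ij}}
\]
is their accessibility. Retailers' profits are the partial derivatives of the potential
\[
f(x)=\frac1\alpha\sum_j\log U_j-\sum_i x_i .
\]
Its global maximizers are the stochastically stable states under logit choice (Sandholm, 2010, Section~12.2; OAK, Appendix~B).

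Let $\X=\{x\in\mathbb R_+^K:\sum_ix_i=K\}$. For $x\in\X$ we have $f(\lambda x)=f(x)+K(\log\lambda-\lambda+1)$. Thus the global maximizers of $f$ are exactly the solutions of
\begin{equation}
\max_{x\in\X}F(x),\qquad F(x)=\frac1K\sum_j\log U_j .\tag{PM}
\end{equation}

For numbers $z_0,\dots,z_n$, we write $\sum'z_j$ for their sum with the two end terms halved, and $\av{z}_n=\frac1n\sum'z_j$.

\begin{definition}
For an integer $s\ge1$ and $r\in[0,1]$, the \emph{alternating pattern} $x^{s,r}$ on $\Z$ has mass $s(1+r)$ at the even multiples of $s$, mass $s(1-r)$ at the odd multiples, and no mass elsewhere. Its mean log accessibility on $\Z$ is
\begin{equation}\label{e:E}
E(s,r)=\alpha\log s+\left\langle\log\frac{(1+r)^\alpha\cosh\beta(s-j)+(1-r)^\alpha\cosh\beta j}{\sinh\beta s}\right\rangle_{\!s}.
\end{equation}
Let $E^*=\max_{s,r}E(s,r)$. A pair $(s,r)$ is \emph{optimal} if $r<1$ and $E(s,r)=E^*$. We then call $s$ an \emph{optimal spacing} and $x^{s,r}$ an \emph{optimal pattern}.
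\end{definition}

The maximum exists because $E(s,r)\le\alpha\log(2s)+\log\frac2{1-\phi}-\beta(s-1)/4$. An optimal pair exists because $x^{s,1}=x^{2s,0}$. The period of $x^{s,r}$ is $s$ if $r=0$ and $2s$ otherwise.

\section{The circular city}

\subsection{Global potential maximizers}

Let $m=\lfloor K/2\rfloor$. Put $q_K=\phi^m$ for even $K$ and $q_K=2\phi^{m+1}/(1+\phi)$ for odd $K$. The following is our main result. Omitted proofs are in Appendix~\ref{a:proofs}.

\begin{proposition}\label{p:main}
For all $\alpha>1$, $\beta>0$, $K\ge2$, and $x\in\X$,
\[
F(x)\le E^*+\log(1-q_K).
\]
Let $x^{s,r}$ be an optimal pattern with period $p$, and suppose that $p=1$ or that $2p$ divides $K$. Then:
\begin{enumerate}
\item[(a)] The pattern $x^{s,r}$ attains the bound, so it is a global potential maximizer.
\item[(b)] In every global maximizer, any two neighboring clusters have the gap and the sizes of an optimal pattern. In particular, if $(s,r)$ is the only optimal pair, the global maximizers are exactly the rotations of $x^{s,r}$.
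\end{enumerate}
\end{proposition}

The optimal pairs do not depend on $K$. They are found by maximizing the explicit function \eqref{e:E} of one real variable for finitely many $s$.

The idea of the proof is as follows. If accessibility has a sharp enough peak at a cluster, we can mirror its profile on either side of that cluster. This gives two new cities with the same average benefit to consumers. The mass of retailers needed to produce a given attractiveness is a concave function of it, so the new cities cost no more on average. Repeating the operation leaves cities with a single type of gap.

\subsection{An arbitrary number of zones}

If the optimal pattern does not fit the circle, the mismatch is absorbed by a bounded number of gaps.

\begin{proposition}\label{p:any}
For all $\alpha>1$ and $\beta>0$ there is a constant $C_0$, independent of $K$, with the following property. In every global maximizer, every gap is at most $C_0$, and all but at most $C_0$ gaps are optimal spacings. Hence, if $s$ is the only optimal spacing, the number of clusters is $K/s+O(1)$.
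\end{proposition}

\subsection{Equal sizes and comparative statics}

In OAK's two-zone city, dispersion is selected if $\phi<\phi^{**}$ and concentration if $\phi>\phi^{**}$, where
\[
\phi^{**}=\tfrac12\Bigl(4^\alpha-2-\sqrt{4^\alpha(4^\alpha-4)}\Bigr).
\]
The same constant appears with many zones. The range of $\alpha$ below contains OAK's baseline value $1.2$ and the estimate $1.18$ of Ellam et al.\ (2018).

\begin{proposition}\label{p:weak}
Let $1<\alpha\le4/3$.
\begin{enumerate}
\item[(a)] Every optimal pair has $r=0$. In the setting of Proposition~\ref{p:main}(b), every global maximizer therefore consists of equally spaced clusters of equal size.
\item[(b)] Let $s$ be an optimal spacing at $(\alpha,\beta)$ and $s'$ one at $(\alpha',\beta')\ne(\alpha,\beta)$. If $\alpha\le\alpha'\le4/3$ and $\beta'\le\beta$, then $s'\ge s$.
\item[(c)] If $\sech\beta<\phi^{**}$, uniform dispersion is the unique global maximizer for every $K$. If $\sech\beta>\phi^{**}$ and $4$ divides $K$, it is not a global maximizer.
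\item[(d)] As $\beta\to0$, optimal spacings satisfy $\beta s\to2y_\alpha$, where $y_\alpha$ is the unique positive solution of
\[
y\coth y-\frac1y\int_0^yt\tanh t\,dt=\alpha .
\]
\end{enumerate}
\end{proposition}

Global maximization thus differs from the period-doubling cascade found under local stability.

\begin{observation}
Let $1<\alpha\le4/3$. For each $\beta$ in some open interval and all large $K=2^J$, the number of clusters in a global maximizer is not a power of two.
\end{observation}

\begin{proof}
Take $k$ large and $2y_\alpha/\beta$ close to $3\cdot2^k$. By Proposition~\ref{p:weak}(d), all optimal spacings lie between $2.9\cdot2^k$ and $3.1\cdot2^k$. Now apply Proposition~\ref{p:any}.
\end{proof}

\subsection{Unequal sizes}

The second size in Proposition~\ref{p:main} cannot be dropped.

\begin{proposition}\label{p:strong}
For every $\alpha\ge2$ there is an open interval of $\beta$ on which every optimal pair $(s,r)$ has $r>0$. For such $\beta$ and $K$ divisible by $4s$, neighboring clusters have different sizes in every global maximizer.
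\end{proposition}

A hierarchy of large and small centers can therefore be the most likely outcome even when all zones are identical.

\section{A two-dimensional city}

OAK's main numerical example is the $8\times8$ square lattice with periodic boundaries. Each of its $156$ invariant equilibria consists of $2^k$ clusters of equal size, for some $k$. We take $\ell_{ij}$ to be the number of lattice steps between two zones.

\begin{proposition}\label{p:2d}
In this city, let $\alpha\ge80$ and $\phi=4^{-\alpha}$. Then no global maximizer consists of $2^k$ clusters of equal size.
\end{proposition}

The value of $\alpha$ is far above empirical estimates, and we have not tried to minimize it. The result shows that maximization over invariant equilibria is not valid on the whole parameter space.

\section{Concluding remarks}

In a circular city, equal spacing follows from potential maximization. Equal size follows when $\alpha\le4/3$ and can fail for every $\alpha\ge2$.

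Three questions remain open. First, we have not located the value of $\alpha$ between $4/3$ and $2$ at which unequal sizes first appear. Second, when the divisibility condition fails, Proposition~\ref{p:any} does not identify the exceptional gaps, so it says little about circles that hold only a few clusters. Third, a classification in two dimensions seems to need a different method, since our induction uses the linear order of the zones.

\appendix
\section{Proofs}\label{a:proofs}

Throughout, $\gamma=1/\alpha$, $\epsilon=1-\gamma$, and $c=E^*-\alpha$.

\subsection{Segments and reflection}

For a sequence $u$, define
\[
w_j^\pm=\frac{u_j\cosh\beta-u_{j\pm1}}{\sinh\beta},\qquad (\mathcal Lu)_j=\frac{w_j^-+w_j^+}2 .
\]
For bounded $w$ on $\Z$, the unique bounded solution of $\mathcal Lu=w$ is $u_j=\sum_{i\in\Z}w_i\phi^{|i-j|}$.

A \emph{segment} of length $N\ge1$ is a positive vector $(u_0,\dots,u_N)$ whose \emph{weights}
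\[
w_0=w_0^+,\qquad w_j=(\mathcal Lu)_j\quad(0<j<N),\qquad w_N=w_N^-
\]
are nonnegative. A zone with $w_j>0$ is a cluster of size $w_j^\gamma$. Reflection at both ends extends $u$ and $w$ to $2N$-periodic sequences with $\mathcal Lu=w$. Hence segments correspond linearly and bijectively to nonzero $w\in\mathbb R_+^{N+1}$, and
\begin{equation}\label{e:max}
\max w\le\max u\le\coth(\beta/2)\max w .
\end{equation}
The \emph{value} of a segment is
\[
V(u)={\sum}'\bigl(\log u_j-c-\alpha w_j^\gamma\bigr).
\]
By \eqref{e:max}, $V$ has compact superlevel sets for each $N$.

An interior cluster $j$ is a \emph{peak} if $w_j^-\ge0$ and $w_j^+\ge0$. Cutting at a peak gives two segments, and
\begin{equation}\label{e:cut}
V=V_{\rm left}+V_{\rm right}-\Delta_j,\qquad
\Delta_j=\alpha\bigl[w_j^\gamma-\tfrac12(w_j^-)^\gamma-\tfrac12(w_j^+)^\gamma\bigr].
\end{equation}
By strict concavity, $\Delta_j\ge0$, with equality only if $w_j^-=w_j^+$. Since $w_j^++w_{j+1}^-=\tanh(\beta/2)(u_j+u_{j+1})>0$, we also have
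\begin{equation}\label{e:prop}
\begin{aligned}
w_j^+<0&\ \Longrightarrow\ w_{j+1}^->0,\\
w_j^->0&\ \Longrightarrow\ w_j^+<0\quad\text{if $j$ is interior and not a peak.}
\end{aligned}
\end{equation}

We need three elementary estimates. The last inequality in (ii) rests on a known inequality of Wilker type, whose proof we include.

\begin{lemma}\label{l:el}
\begin{enumerate}
\item[(i)] If $k=5\alpha$, then $\epsilon k+2\gamma\le2k^\epsilon$.
\item[(ii)] If $L>0$ and $h=\log(\sinh L/L)$, then $L\le L\coth L\le1+2h$ and $L^2\le6h+4h^2$.
\item[(iii)] If $\tau>0$, then $5e^\tau/\tau>\max\{12,4\tau\}+4(\tau-1)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After multiplication by $\gamma/2$, the claim is $1+\epsilon/2+\epsilon^2\le5^\epsilon\gamma^\gamma$. Since $\log5>1.6$ and $\gamma\log\gamma\ge-\epsilon+\epsilon^2/2$,
\[
5^\epsilon\gamma^\gamma\ge\exp(0.6\epsilon+0.5\epsilon^2)\ge1+0.6\epsilon+0.68\epsilon^2+0.3\epsilon^3 .
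\]
This suffices because $0.1-0.32\epsilon+0.3\epsilon^2$ has negative discriminant.

(ii) Put $b_n=L^2/(\pi n)^2$ and $q=L\coth L-1$. Euler's product gives $h=\sum_n\log(1+b_n)$ and $q=2\sum_nb_n/(1+b_n)$, so $0\le q\le2h$. Moreover,
\[
(q^2+3q-L^2)\sinh^2L=L^2+\tfrac L2\sinh2L-\cosh2L+1=\sum_{n\ge2}\Bigl(\frac n2-1\Bigr)\frac{(2L)^{2n}}{(2n)!}\ge0 .
\]

(iii) For $\tau\le1$, use $5e^\tau/\tau\ge5e>12$. For $\tau=1+d$ with $d\ge0$, we have $5e^\tau>13(1+d+d^2/2+d^3/6)$. This exceeds $(1+d)(12+4d)$ because $1-3d+2.5d^2>0$. For $d\ge2$ it also exceeds $(1+d)(4+8d)$.
\end{proof}

The next lemma handles the clusters at which we cannot cut.

\begin{lemma}\label{l:key}
Suppose that $V\le0$ on all segments shorter than $N$, and let $u$ maximize $V$ among segments of length $N$. If $u$ has an interior cluster and the last such cluster $i$ satisfies $w_i^+<0$, then $V(u)<0$.
\end{lemma}

\begin{proof}
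Suppose that $V(u)\ge0$. We show that cluster $i$ must be small, then that it must be large, and finally that the two bounds conflict.

By \eqref{e:prop}, $b=w_N$ is positive. Write $w_i^+=-\rho b$ and $w_i=\omega b$ with $\rho,\omega>0$, so that $w_i^-=(\rho+2\omega)b$. Put
\[
n=N-i,\quad\Gamma=\beta n,\quad C=\cosh\Gamma,\quad L=\log C,\quad h=\log(\sinh L/L).
\]
In this proof, averages run over $j=i,\dots,N$, and $t=\beta(j-i)$. There are no clusters strictly between $i$ and $N$, so
\[
u_j=\frac{b\cosh t}{\sinh\Gamma}(1-\rho\eta),\qquad
\eta=\frac{\cosh(\Gamma-t)}{\cosh t}\in[1/C,C].
\]
Positivity of $u_i$ gives $\rho C<1$.

The map $t\mapsto\Gamma-t$ sends $\eta$ to $1/\eta$. On $[0,\Gamma/2]$, the function $\log\eta$ is concave and falls from $L$ to $0$. Thus $|\log\eta|\ge L|1-2t/\Gamma|$. The trapezoidal rule overestimates integrals of convex functions, so
\begin{equation}\label{e:eta}
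\av\eta=\av{\cosh\log\eta}\ge\sinh L/L=e^h .
\end{equation}

\emph{Step 1: cluster $i$ is small.} Let $k=5\alpha$ and $W=(k\omega)^{-\epsilon}$. The tangent to $z^\gamma$ at $z=k\omega$ and Lemma~\ref{l:el}(i) give
\begin{equation}\label{e:tan}
(\rho+2\omega)^\gamma\le\gamma\rho W+\omega^\gamma k^{-\epsilon}(\epsilon k+2\gamma)\le\gamma\rho W+2\omega^\gamma .
\end{equation}
The vector $(u_0,\dots,u_i)$ is a shorter segment with last weight $w_i^-$, so its value is at most zero. Subtracting that value from $V(u)\ge0$ and using \eqref{e:tan}, we get
\[
n\av{\log u-c}\ge\tfrac\alpha2b^\gamma\bigl[1+2\omega^\gamma-(\rho+2\omega)^\gamma\bigr]\ge\tfrac\alpha2b^\gamma(1-\gamma\rho W).
\]
If $\rho W<1$, then $\tilde u_j=b(1-\rho W)\cosh t/\sinh\Gamma$ is a segment of length $n<N$. Its only nonzero weight is $b(1-\rho W)$, at the right end. Hence
\[
n\av{\log\tilde u-c}\le\tfrac\alpha2b^\gamma(1-\rho W)^\gamma\le\tfrac\alpha2b^\gamma(1-\gamma\rho W).
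\]
It follows that $1-\rho W\le\exp\av{\log(1-\rho\eta)}$. This is trivially true if $\rho W\ge1$. Pairing $\eta$ with $1/\eta$ and using Jensen's inequality,
\[
1-\rho W\le\sqrt{\av{(1-\rho\eta)(1-\rho/\eta)}}
=\sqrt{(1-\rho)^2-2\rho(\av\eta-1)}
\le1-\rho-\frac{\rho(\av\eta-1)}{1-\rho}.
\]
By \eqref{e:eta},
\begin{equation}\label{e:small}
W-1\ge\frac{e^h-1}{1-\rho}.
\end{equation}

\emph{Step 2: cluster $i$ is large.} Add $zb\sinh t$ to $u_j$ for $j\ge i$. This changes only two weights: $w_i$ becomes $(\omega-z/2)b$ and $w_N$ becomes $(1+zC)b$. The result is a segment for $z$ near $0$ and for $z=2\omega$. Up to a constant, its value divided by $n$ is
\[
J(z)=\av{\log(1+z\chi)}-\alpha\xi\bigl[(1+zC)^\gamma+2(\omega-z/2)^\gamma\bigr],
\qquad\chi=\frac{C-\eta}{1-\rho\eta},\quad\xi=\frac{b^\gamma}{2n}.
\]
Since $\rho C<1$, $\chi$ decreases in $\eta$. Therefore $0\le\chi\le\bar\chi$, where $\bar\chi=2\sinh L/(1-\rho)$.

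The condition $J'(0)=0$ reads $\av\chi=\xi(C-\omega^{-\epsilon})$. The condition $J(2\omega)\le J(0)$, with $\log(1+z)\ge z/(1+z/2)$ and $(1+z)^\gamma\le1+\gamma z$ for $z\ge0$, gives
\[
\frac{\av\chi}{1+\omega\bar\chi}\le\xi(C-\alpha\omega^{-\epsilon}).
\]
Eliminating $\av\chi$ and rearranging,
\begin{equation}\label{e:large}
\frac\epsilon\omega\le\bar\chi\left(\frac C{\alpha\omega^{-\epsilon}}-1\right).
\end{equation}

\emph{Step 3: the bounds conflict.} Let $h_1=\log W$ and $\tau=h_1/(\alpha-1)$. By \eqref{e:small}, $h_1\ge h>0$. The definition of $W$ gives
\[
\epsilon/\omega=5h_1We^\tau/\tau .
\]
Since $(1-e^{-z})/z$ is decreasing, \eqref{e:small} also gives
\[
\bar\chi\le2Le^h\,\frac{e^{h_1}-1}{e^h-1}\le\frac{2L}h\,h_1W .
\]
By Lemma~\ref{l:el}(i) and (ii),
\begin{gather*}
\alpha\omega^{-\epsilon}=\alpha k^\epsilon W\ge\bigl(1+\tfrac k2(\alpha-1)\bigr)W\ge(1+2h/\tau)e^h,\\
C=e^h(L+L\coth L)\le e^h(L+1+2h).
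\end{gather*}
Substitute these four relations into \eqref{e:large}, and use Lemma~\ref{l:el}(ii) again:
\begin{align*}
\frac{5e^\tau}\tau\le\frac{2L}h\cdot\frac{L\tau+2h(\tau-1)}{\tau+2h}
&\le\frac{12\tau+4\tau\cdot2h}{\tau+2h}+\frac{4(1+2h)(\tau-1)_+}{\tau+2h}\\
&\le\max\{12,4\tau\}+4(\tau-1)_+ .
\end{align*}
This contradicts Lemma~\ref{l:el}(iii).
\end{proof}

\begin{lemma}\label{l:seg}
Every segment has $V\le0$. If $V=0$, any two neighboring clusters have the gap and the sizes of an optimal pattern.
\end{lemma}

\begin{proof}
If a segment has no interior cluster, its reflected sizes form a translate of $\lambda x^{N,r}$ for some $\lambda>0$ and $r\in[0,1]$. Then
\[
V=N\bigl[E(N,r)-E^*+\alpha(\log\lambda-\lambda+1)\bigr],
\]
and both claims follow. This covers $N=1$.

We continue by induction on $N$. It suffices to consider a maximizer $u$ with $V(u)\ge0$ and an interior cluster. Suppose it has no peak. After reversing the segment if necessary, some interior cluster has $w_j^+<0$. By \eqref{e:prop}, so does the last one, contrary to Lemma~\ref{l:key}.

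Thus there is a peak $j$. By \eqref{e:cut} and induction, $V=V_{\rm left}=V_{\rm right}=\Delta_j=0$. In particular $w_j^\pm=w_j$, so the cut changes no size. The second claim now follows by induction.
\end{proof}

\subsection{Global maximizers}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Extend $x\in\X$ periodically to $\Z$. Put $w_i=x_i^\alpha$, $u=\mathcal L^{-1}w$, and $\Phi(x)=\frac1K\sum_{j=1}^K\log u_j$. A zone at which $u$ is maximal is a peak. Cutting the cycle at all peaks gives segments, and, as in \eqref{e:cut},
\begin{equation}\label{e:sum}
K\bigl(\Phi(x)-E^*\bigr)=\sum_{\rm segments}V-\sum_{\rm peaks}\Delta_j .
\end{equation}
By Lemma~\ref{l:seg}, $\Phi(x)\le E^*$. If equality holds, all terms vanish, so neighboring clusters have the gap and the sizes of an optimal pattern.

It remains to compare $u$ with $U$. Applying $\mathcal L$ to the periodic sequence $\phi^{\ell_{0j}}$ gives $\delta_0-\frac{q_K}2(\delta_m+\delta_{-m})$, where $\delta_i$ is the indicator of $i$ modulo $K$. Hence
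\[
U_j=u_j-\tfrac{q_K}2(u_{j+m}+u_{j-m}).
\]
The ratios $u_{j\pm m}/u_j$ have geometric mean one, and so arithmetic mean at least one. By Jensen's inequality,
\[
F(x)\le\Phi(x)+\log(1-q_K),
\]
with equality if $x$ has period $m$. This proves the bound.

Under the stated condition, $p$ divides both $m$ and $K$, which gives (a). Every global maximizer must then have $\Phi=E^*$, which gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:any}]
All constants depend only on $\alpha$ and $\beta$. Take an optimal pattern $x^{s,r}$, use it on $2s\lfloor K/2s\rfloor$ consecutive zones, and put mass one in the others. Every $U_j$ is then at least $\phi^{2s}$. At distance $d$ from the ends of the patterned stretch, $U_j$ falls short of its value on $\Z$ by at most $O(\phi^d)$. Thus $KF\ge KE^*-O(1)$ for this distribution.

Let $x$ be a global maximizer. Since $\Phi\ge F$, the nonnegative numbers $-V$ and $\Delta_j$ in \eqref{e:sum} have a bounded sum.

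\emph{Sizes are bounded below.} At a cluster $i$, the first- and second-order conditions for $f$ are $\sum_jP_{ji}=x_i$ and $\epsilon\sum_jP_{ji}\le\sum_jP_{ji}^2$. The last sum is at most $x_i^2$, so $x_i\ge\epsilon$.

\emph{Lengths are bounded above.} The segments in \eqref{e:sum} have no interior peaks. By \eqref{e:prop}, along such a segment $u$ first falls and then rises, by a factor of at least $\cosh\beta$ per step, with at most one exceptional step. With $M=\max u$, \eqref{e:max} gives
\[
V\le N(\log M-c)-\tfrac\alpha2\bigl(M\tanh(\beta/2)\bigr)^\gamma-\tfrac14(N-1)^2\log\cosh\beta .
\]
The first two terms sum to at most $O(N\log(2N))$, uniformly in $M$. Hence $N$ is bounded, and so is every gap.

\emph{Few gaps are exceptional.} Call a peak \emph{balanced} if both $w_j^\pm\ge w_j/2$. Any other peak has
\[
\Delta_j\ge\alpha\epsilon\bigl[1-\tfrac12(\tfrac12)^\gamma-\tfrac12(\tfrac32)^\gamma\bigr]>0,
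\]
so there are boundedly many of them. In a segment with balanced ends, both end weights and all other nonzero weights are at least $\epsilon^\alpha/2$. There are finitely many possible lengths and supports. By compactness and Lemma~\ref{l:seg}, $V$ is at most a fixed negative number on all such segments that contain a non-optimal gap. So there are boundedly many of these as well.
\end{proof}

\subsection{Sizes and spacing}

Put $a=\beta/2$, $y=sa$, and $t=\beta(j-s/2)$ for $j=0,\dots,s$. Write
\[
E(s)=E(s,0)=\alpha\log s+\av{\log\cosh t}_s-\log\sinh y .
\]
Parametrize $r=\tanh(\gamma\artanh v)$ and put $R=v^2\in[0,1]$. The weights of the two clusters are then in the ratio $(1+v):(1-v)$. Pairing $j$ with $s-j$ in \eqref{e:E} gives
\begin{equation}\label{e:HB}
E(s,r)-E(s)=H(R)-B(R),
\end{equation}
where
\[
H(R)=-\alpha\log\frac{(1+v)^\gamma+(1-v)^\gamma}2,\qquad
B(R)=-\tfrac12\av{\log(1-R\tanh^2y\tanh^2t)}_s .
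\]
Direct calculation gives $H(1)=(\alpha-1)\log2$, $\ 2H'(R)=(1-r/v)/(1-R)$, and $H'(0)=\epsilon/2$.

\begin{proof}[Proof of Proposition~\ref{p:weak}(a)]
We show that $H-B$ has no maximum in $(0,1)$. Fix $s$. Both $B(R)$ and $B(1)-B(R)$ increase with $\beta$, and $B(1)$ runs from $0$ to $\infty$. It therefore suffices to prove $H<B$ on $(0,1)$ at the value of $\beta$ where $B(1)=H(1)$. For larger $\beta$ every interior point then loses to $R=0$, and for smaller $\beta$ it loses to $R=1$.

The function $G_R(z)=-\log(1-R+Re^{-z})$ is increasing and concave, with $G_R(0)=0$. Let
\[
z(t)=-\log(1-\tanh^2y\tanh^2t)=G_{\tanh^2y}(2\log\cosh t).
\]
Then $B(R)=\frac12\av{G_R(z)}_s$. Since $z$ is concave in $t^2$ and $\av{t^2}_s\ge y^2/3$, for every $\beta$ we have
\begin{equation}\label{e:B1}
B(1)=\tfrac12\av z_s\ge z(y)/6 .
\end{equation}
At the chosen $\beta$, put $Z=6H(1)$ and $\kappa=1-e^{-Z}$. Then $0\le z\le Z$ and $\av z_s=Z/3$, so
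\[
B(R)\ge\tfrac16G_R(Z)=-\tfrac16\log(1-\kappa R).
\]
It remains to show that $D(R)=H(R)+\frac16\log(1-\kappa R)$ is negative on $(0,1)$. We have $D(0)=D(1)=0$, and $D'$ has the sign of $Q-\kappa/6$, where $Q=(1-\kappa R)H'$.

First, $Q(0)\le\kappa/6$. This inequality says that $\log\frac\alpha{3-2\alpha}\le6(\alpha-1)\log2$. The left side is convex on $[1,4/3]$, and equality holds at both endpoints.

Next we use the Nevanlinna representation (Bhatia, 1997, Section~V.4). Suppose a function is analytic off $(-\infty,-1]\cup[1,\infty)$, is real on $(-1,1)$, vanishes at $0$, and maps the upper half-plane into itself. Then it equals $\int_{[-1,1]}v(1-\lambda v)^{-1}d\sigma(\lambda)$ for a finite positive measure $\sigma$. This applies to $r(v)$, because $\artanh$ maps the upper half-plane onto the strip $0<\operatorname{Im}z<\pi/2$.

Since $r$ is odd, $r/v=\int_{[0,1]}(1-\lambda R)^{-1}d\nu(\lambda)$ for a positive measure $\nu$. Letting $v\to1$ gives $\int(1-\lambda)^{-1}d\nu=1$. Therefore
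\[
H'(R)=\int\frac{d\mu(\lambda)}{1-\lambda R},\qquad d\mu=\frac{\lambda\,d\nu}{2(1-\lambda)},
\]
and
\[
(1-\kappa R)^2Q'(R)=\int(\lambda-\kappa)\Bigl(\frac{1-\kappa R}{1-\lambda R}\Bigr)^2d\mu(\lambda).
\]
The integrand is nondecreasing in $R$ for each $\lambda$. So $Q'$ can change sign only from negative to positive. Since $Q(0)\le\kappa/6$, the same is true of $D'$. The function $D$ is analytic on $(0,1)$, and it is nonconstant because $H'(R)\to\infty$ as $R\to1$. Hence $D<0$ on $(0,1)$.

Finally, Proposition~\ref{p:main}(b) now says that the size of each cluster equals both adjacent gaps. All gaps and sizes therefore coincide.
\end{proof}

For the remaining parts, let $\psi(t)=t\tanh t$, $g(y)=y\coth y$, and
\[
T_s=-\beta\,\partial_\beta E(s)=g(y)-\av\psi_s .
\]
The quantity $T_s/\beta$ is the mean length of a shopping trip in the pattern $x^{s,0}$.

\begin{lemma}\label{l:T}
For all $s\ge1$ and $\beta>0$, $T_{s+1}>T_s$.
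\end{lemma}

\begin{proof}
Let $t_0\in(1.19,1.2)$ solve $t\tanh t=1$.

\emph{Case 1: $s=1$ or $y\le t_0$.} Differentiating $\av{\cosh t}_s=\sinh y/(s\tanh a)$ in $a$ gives $\av{\psi\cosh t}_s/\av{\cosh t}_s=g(y)-T_1$. Summation by parts then yields
\[
T_s-T_1=\sum_z\frac zy\Bigl(1-\frac{S(z)}{S(y)\cosh a}\Bigr)\bigl[\psi(z+a)-\psi(z-a)\bigr],
\]
where $S(z)=\sinh z/z$ and $z$ runs over the positive numbers among $y-a,y-3a,\dots$. All terms are positive, which settles $s=1$.

Passing to $s+1$ replaces $(z,y)$ by $(z+a,y+a)$ and may add a term. The factor before the square bracket strictly increases, because $S$ is log-convex. The square bracket equals
\[
\frac{2z\sinh\beta+\beta\sinh2z}{\cosh2z+\cosh\beta}.
\]
Since $\beta\ge\tanh\beta$, the numerator of its derivative with respect to $2z$ is at least $4\sinh\beta\cosh^2z\,(1-z\tanh z)$. So the bracket is nondecreasing for $z\le t_0$. This suffices because $z+a\le y$.

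\emph{Case 2: $s\ge2$ and $y\ge t_0$.} Let $k(z)=\av{|t-z|}_{s+1}-\av{|t-z|}_s$. Then
\[
\av\psi_{s+1}-\av\psi_s=\int_0^\infty\psi''(z)k(z)\,dz .
\]
Let $\sigma$ be the piecewise linear function equal to $1$ on $y+2a\Z$ and to $-1$ on $y+a+2a\Z$. The function $k$ is linear between multiples of $a$ and vanishes for $z\ge y+a$. At the multiples of $a$ in $[0,y]$,
\[
k(z)=\frac a2\Bigl(1-\frac{z^2}{y(y+a)}\Bigr)+
\begin{cases}a/(2s+2)&\text{if }\sigma(z)=1,\\-a/(2s)&\text{if }\sigma(z)=-1.\end{cases}
\]
Hence $0\le k\le\frac a2\bigl(1+\frac\sigma{s+1}\bigr)$.

The function $\psi''(z)=2\sech^2z\,(1-z\tanh z)$ decreases from $2$ to $0$ on $[0,t_0]$, has integral $t_0$ there, and is negative afterward. Also $|\int_0^z\sigma|\le a/4$. Thus $\int_0^{t_0}\psi''\sigma\le\min\{t_0,a/2\}$, and
\[
\av\psi_{s+1}-\av\psi_s\le a\bigl(0.6+\min\{0.2,\,y/24\}\bigr).
\]
On the other hand, $g$ is convex, so $g(y+a)-g(y)\ge ag'(y)$. For $y\le1.65$, we have $g'(y)\ge g'(t_0)=2t_0-t_0^3>0.67>0.6+y/24$. For $y\ge1.65$, we have $g'(y)\ge g'(1.65)>0.81$.
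\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weak}(b)--(d)]
(b) For $s_1<s_2$, the difference $E(s_2)-E(s_1)$ strictly increases in $\alpha$. By Lemma~\ref{l:T}, it strictly decreases in $\beta$. The claim follows from this and (a).

(c) Let $\delta(s)=E(1)-E(s)+(\alpha-1)\log s$. It does not depend on $\alpha$ and tends to zero as $\beta\to0$. By Lemma~\ref{l:T}, it therefore increases in $s$. Put $\lambda=\tanh^2a$ and $\zeta(y)=-\log(1-\tanh^4y)$. The function $\zeta$ is convex, since $\zeta'(y)=4\tanh^3y/(1+\tanh^2y)$. From \eqref{e:HB} at $R=1$ and \eqref{e:B1},
\[
\delta(2)=\tfrac12\zeta(a),\qquad\delta(4)-\delta(2)=\tfrac14\zeta(2a),\qquad\delta(2n)-\delta(n)\ge\tfrac16\zeta(na).
\]
The equation $E(1)=E(2)$ reads $1-\lambda^2=4^{1-\alpha}$. Since $\lambda=(1-\sech\beta)/(1+\sech\beta)$, this is equivalent to $\sech\beta=\phi^{**}$. At this value of $\beta$ we have $\lambda<0.61$, and we claim that $\delta(s)\ge\delta(2)\log_2s$ for all $s$.

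We compute $\delta(3)=\log(1+\lambda/3)-\frac13\log(1+3\lambda)-\frac23\log(1-\lambda)$. For $0<\lambda<0.61$,
\[
\frac{\partial_a\delta(3)}{\partial_a\delta(2)}=\frac{32(1+\lambda)}{3(1+3\lambda)(3+\lambda)}>1.6,\qquad
\frac{2\zeta'(2a)}{\zeta'(a)}=\frac{16}{1+6\lambda+\lambda^2}>3 .
\]
Thus $\delta(3)\ge1.6\,\delta(2)$ and $\delta(5)\ge\delta(4)\ge2.5\,\delta(2)$, which proves the claim for $s\le5$. For $s\ge6$, let $n=\lfloor s/2\rfloor$. Then $\delta(s)-\delta(n)\ge\frac16\zeta(3a)\ge\frac14\zeta(2a)\ge1.5\,\delta(2)$, while $\log_2(s/n)<1.5$. The claim follows by induction.

So $E(s)\le E(1)$ for all $s$ at this $\beta$. By the strict monotonicity in (b), $(1,0)$ is the only optimal pair for larger $\beta$, and Proposition~\ref{p:main} applies with $p=1$. For smaller $\beta$ and $K$ divisible by $4$, we have $F(x^{2,0})-F(x^{1,0})=E(2)-E(1)>0$.

(d) Let $E_0(y)=\alpha\log y-\log\sinh y+\frac1y\int_0^y\log\cosh t\,dt$. The trapezoidal error bound gives
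\[
|E(s)+\alpha\log a-E_0(sa)|\le\beta^2/12\quad\text{for all }s.
\]
We have $yE_0'(y)=\alpha-T(y)$, where $T$ is the left side of the equation in (d). Letting $\beta\to0$ in Lemma~\ref{l:T} shows that $T$ is nondecreasing. It is analytic and runs from $1$ to $\infty$, so it is strictly increasing. Thus $E_0$ strictly increases up to $y_\alpha$ and strictly decreases afterward. The uniform error bound now gives $sa\to y_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:strong}]
For $s=2$ we have $H'(0)-B'(0)=\frac12\epsilon-\frac14\tanh^4\beta>0$, because $\epsilon\ge\frac12$. By \eqref{e:HB}, the pair $(2,0)$ is never optimal.

Put $A=3^\alpha\ge9$ and $\theta=\log(1+1/A)$, and choose $\phi=A^{-3/2}(1+1/A)$. Then $\phi<0.42\,\theta$, $\phi<0.042$, and $\beta\ge1.59\,\alpha$. The pattern $x^{2,1/2}$ repeats $(3,0,1,0)$, and its accessibilities exceed $(A,(A+1)\phi,1,(A+1)\phi)$. Hence $E(2,\frac12)>\theta$.

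In $x^{s,0}$, the accessibility of zone $j\in\{0,\dots,s\}$ is $s^\alpha(\phi^j+\phi^{s-j})/(1-\phi^s)$. This gives
\[
E(1)<2.1\phi<\theta,\qquad E(3)<\tfrac23\theta+0.7\phi<\theta,
\]
and, for $s\ge4$,
\[
E(s)\le\alpha\log s-\frac{\beta\lfloor s^2/4\rfloor}s+\frac1s\le-0.2\,\alpha+\frac14<0 .
\]
So $E^*>\max_sE(s)$. Both sides are continuous in $\beta$, so the inequality holds on an open interval. The last claim follows from Proposition~\ref{p:main}(b).
\end{proof}

\subsection{The square lattice}

\begin{proof}[Proof of Proposition~\ref{p:2d}]
Consider $M$ clusters of size $64/M$, and let $d_j$ be the distance from zone $j$ to the nearest cluster. With $v=64\log_2(64/M)-2\sum_jd_j$,
\[
\alpha v\le\sum_j\log_2U_j\le\alpha v+64\log_2M .
\]
Balls of radius $0,1,2,3$ contain $1,5,13,25$ zones, so $\sum_jd_j\ge\sum_{b\in\{1,5,13,25\}}(64-bM)_+$. For $M=1,2,4,8,16,32,64$, this bounds $v$ by $-40,-16,24,32,32,0,0$, respectively. In all these cases, $\sum_j\log_2U_j\le32\alpha+256$.

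The ten zones
\[
(0,0),(0,3),(1,5),(2,2),(2,7),(3,4),(4,1),(4,6),(5,3),(7,6)
\]
are at mutual distance at least $3$. Extend them to a maximal set with this property. Its balls of radius $1$ are disjoint, so it has $10\le M\le12$ elements. By maximality, its balls of radius $2$ cover the lattice. Hence $\sum_jd_j=128-6M$, and $v>35.3$ for each of these three values of $M$. Finally, $35.3\,\alpha>32\alpha+256$ for $\alpha\ge80$.
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.

Ellam, L., Girolami, M., Pavliotis, G. A., and Wilson, A. (2018). Stochastic modelling of urban structure. \emph{Proceedings of the Royal Society A}, 474:20170700.

Fr\"ohlich, J., Israel, R., Lieb, E. H., and Simon, B. (1978). Phase transitions and reflection positivity. I. \emph{Communications in Mathematical Physics}, 62:1--34.

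Giuliani, A., Lebowitz, J. L., and Lieb, E. H. (2009). Periodic minimizers in 1D local mean field theory. \emph{Communications in Mathematical Physics}, 286:163--177.

Harris, B. and Wilson, A. G. (1978). Equilibrium values and dynamics of attractiveness terms in production-constrained spatial-interaction models. \emph{Environment and Planning A}, 10:371--388.

Hellervik, A. (2026). Preferential centrality with a density penalty: formulation and an open-source implementation. arXiv:2610.06118.

Ikeda, K., Onda, M., and Takayama, Y. (2018). Bifurcation theory of a racetrack economy in a spatial economy model. MPRA Paper 86923.

M\"uller, S. (1993). Singular perturbations as a selection criterion for periodic minimizing sequences. \emph{Calculus of Variations and Partial Differential Equations}, 1:169--204.

Osawa, M. and Akamatsu, T. (2020). Equilibrium refinement for a model of non-monocentric internal structures of cities: A potential game approach. \emph{Journal of Economic Theory}, 187:105025.

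Osawa, M., Akamatsu, T., and Kogure, Y. (2020). Most likely retail agglomeration patterns: Potential maximization and stochastic stability of spatial equilibria. arXiv:2011.06778.

Osawa, M., Akamatsu, T., and Takayama, Y. (2017). Harris and Wilson (1978) model revisited: The spatial period-doubling cascade in an urban retail model. \emph{Journal of Regional Science}, 57:442--466.

Rijk, F. J. A. and Vorst, A. C. F. (1983). Equilibrium points in an urban retail model and their connection with dynamical systems. \emph{Regional Science and Urban Economics}, 13:383--399.

Sandholm, W. H. (2010). \emph{Population Games and Evolutionary Dynamics}. MIT Press.

\endgroup
\end{document}
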